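# Quasi-Periodic Piecewise Smooth Weak Solutions of Nonintegrable PDE's of Shallow Water and Dym Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integrable shallow water (Camassa–Holm) and Dym type equations have finite-gap weak solutions built from infinitely many smooth pieces, joined along peaks that move quasi-periodically. We show that solutions of this kind survive the loss of integrability.

For every $b\ne0$ and every $g$, the $b$-family of shallow water equations has global peaked solutions with $g$ independent phases, quasi-periodic both in the label of the peak and in time. They accumulate at the uniform train of peaks with spacing $\ell$ when $b^2+2(b-1)(\cosh\ell-1)$ is positive. When this number is negative, no such solutions exist near that train. For $b$ close to $2$ we also prove that most spatially periodic finite-gap peaked solutions with positive momentum persist. This holds for both types of equation, in any genus, with no restriction on the amplitude.

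**Contents.** 1. Introduction. 2. Peak trains and their equations of motion. 3. The dispersion curve. 4. A Newton scheme for reversible nonlocal equations. 5. Quasi-periodic peaked solutions. 6. Persistence of finite-gap peaked solutions.

## 1 Introduction

Some equations of shallow water theory carry waves with corners at their crests. Alber, Camassa, Fedorov, Holm and Marsden [2001] found multiphase waves of this kind for two integrable equations. Their solutions consist of infinitely many smooth pieces. The position of the $N$-th peak is a linear function of $(N,t)$ plus a quasi-periodic one, expressed through theta-functions of a hyperelliptic curve.

The purpose of this paper is to obtain such solutions when there is no Lax pair and no curve. We study
$$m_t+Um_x+bU_xm=0,\qquad m=\alpha U+\kappa-U_{xx},\qquad b\in\mathbb R. \tag{1.1}$$
The shallow water family (SW$_b$) has $\alpha=1$. A Galilean shift removes $\kappa$ in this case, so we set $\kappa=0$. The Dym type family (HD$_b$) has $\alpha=0$ and $\kappa>0$. The two equations of Alber *et al.* are those with $b=2$.

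**Some history.** Peaked solitons were discovered by Camassa and Holm [1993]. After the work of Alber *et al.*, periodic peakons were integrated in theta-functions by Beals, Sattinger and Szmigielski [2005]. Eckhardt and Kostenko [2020] solved the periodic inverse problem for peaks of both signs. Chang, Eckhardt and Kostenko [2025] treated classes of solutions with infinitely many peaks, and Kalla and Klein [2012] constructed smooth and cusped algebraic-geometric solutions. All of these results rest on the integrability of the case $b=2$.

The family (SW$_b$) is due to Degasperis, Holm and Hone [2002] and Holm and Staley [2003]. For (HD$_b$) see Lenells, Misiołek and Tığlay [2010]. Peaked waves exist for all $b$, but (SW$_b$) passes the symmetry test for integrability only at $b=2,3$ (Mikhailov and Novikov [2002]). KAM theory has produced small smooth quasi-periodic solutions of perturbations of the case $b=3$ (Feola, Giuliani and Procesi [2020]). We know of no earlier construction of peaked solutions with several independent phases for $b\ne2,3$.

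The closest work in method concerns chains of particles. Iooss and Kirchgässner [2000] reduced small travelling waves in a chain to a reversible ODE. Kriecherbauer [2005] constructed multiphase travelling waves in nearest neighbor chains with a generic force law, using the method of Craig, Wayne and Bourgain. Our ansatz in §2 is of the same kind. Here, however, the nonlinearity is prescribed and the equations of motion are implicit. We use only their reversibility.

**The main results of this paper.** For (SW$_b$), the uniform train $q_N=N\ell+t$ of equal peaks is a solution for every spacing $\ell>0$. Put
$$\Delta=b^2+2(b-1)(\cosh\ell-1). \tag{1.2}$$
Then $\Delta>0$ for all $\ell$ if $b\ge1$, and for small $\ell$ if $b<1$, $b\ne0$. If $b=0$, then $\Delta<0$ for all $\ell$.

1. If $\Delta>0$, then for every $g$ the uniform train is a limit of global peaked solutions with $g$ independent phases and no spatial period. Their wave numbers and frequencies can approximate those of any $g$ linear waves (Theorem 5.1).
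2. If $\Delta<0$, every quasi-periodic train near the uniform one is itself uniform (Theorem 5.2). Thus small multiphase trains exist exactly when $b\neq0$.
3. For both (SW$_b$) and (HD$_b$), the spatially periodic finite-gap peaked solutions with positive momentum persist for $b$ near $2$, apart from a set whose measure tends to zero as $b\to2$ (Theorem 6.1).

Closed formulae are replaced by convergent iterations. The solutions in item 1 have small amplitude and are time-periodic in a suitable moving frame. Those in item 3 may be large, but are periodic in $x$.

**The contents of the paper.** In §2 the weak form of (1.1) is reduced to a lattice system, and then to a scalar nonlocal equation. In §3 we show that the roots of its symbol are independent functions of one parameter. The small divisor problem is solved in §4, and the first two results are proved in §5. In §6 the Abel–Jacobi equations for $b=2$ are used to prove the third.

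## 2 Peak trains and their equations of motion

**Weak solutions.** Let $w=\alpha U^2+2\kappa U-U_x^2$. For smooth $U$ one has $w_x=2U_xm$, so (1.1) is the conservation law
$$m_t+\partial_x\Big(Um+\frac{b-1}2\,w\Big)=0,\qquad Um:=\alpha U^2+\kappa U+U_x^2-(UU_x)_x. \tag{2.1}$$
A *weak solution* is a locally Lipschitz function $U$ that satisfies (2.1) in the sense of distributions in $(x,t)$.

A *peak train* is a continuous function $U$ with
$$m=\sum_{N\in\mathbb Z}m_N(t)\,\delta(x-q_N(t)),\qquad m_N>0,$$
where $m_N,q_N$ are $C^1$ and the spacings $r_N=q_{N+1}-q_N$ are positive. Write $u_N=U(q_N,t)$. Then $m_N=U_x(q_N-)-U_x(q_N+)$, and $w$ has a constant value $w_N(t)$ on $(q_N,q_{N+1})$. The left side of (2.1) equals
$$\sum_N\Big[\dot m_N+\frac{b-1}2(w_N-w_{N-1})\Big]\delta(x-q_N)+\sum_Nm_N(u_N-\dot q_N)\,\delta'(x-q_N).$$
A peak train is therefore a weak solution if and only if
$$\dot q_N=u_N,\qquad \dot m_N+\frac{b-1}2(w_N-w_{N-1})=0. \tag{2.2}$$

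Until §6 we consider (SW$_b$). The piece of $U$ on $[q_N,q_{N+1}]$ is
$$U=\frac{u_N\sinh(q_{N+1}-x)+u_{N+1}\sinh(x-q_N)}{\sinh r_N}, \tag{2.3}$$
and hence
$$m_N=\frac{u_N\cosh r_N-u_{N+1}}{\sinh r_N}+\frac{u_N\cosh r_{N-1}-u_{N-1}}{\sinh r_{N-1}},\qquad
w_N=\frac{2u_Nu_{N+1}\cosh r_N-u_N^2-u_{N+1}^2}{\sinh^2r_N}. \tag{2.4}$$

The uniform train has $r_N=\ell$ and $u_N=1$. Other positive heights are obtained by the scaling $U\mapsto cU(x,ct)$. Set $C=\cosh\ell$, $S=\sinh\ell$ and $T=\tanh(\ell/2)$. The first variations of (2.4) at the uniform train are
$$\hat m_N=\frac{2C\hat u_N-\hat u_{N+1}-\hat u_{N-1}}S+\frac{\hat r_N+\hat r_{N-1}}{C+1},\qquad
\hat w_N=\frac{2(\hat u_N+\hat u_{N+1})-2T\hat r_N}{C+1}. \tag{2.5}$$

**Travelling trains.** For a parameter $\sigma>0$ we look for solutions
$$q_N(t)=N\ell+t+\int_0^{s}v(s')\,ds',\qquad s=N-\sigma t. \tag{2.6}$$
Then $u_N=1-\sigma v(s)$ and $r_N=\ell+\int_0^1v(s+y)\,dy$. Formulae (2.4) give $m_N=\mathsf m(s)$ and $w_N=\mathsf w(s)$, and (2.2) holds as soon as
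$$\sigma\,\mathsf m(s)-\frac{b-1}2\int_{-1}^0\mathsf w(s+y)\,dy \tag{2.7}$$
is constant in $s$.

Subtract from (2.7) its value at $v=0$, multiply by $-S/2$, and expand in powers of $v$. It suffices to solve
$$\mathcal F(v)(s):=\sum_{n\ge1}\int_{[-1,1]^n}v(s+y_1)\cdots v(s+y_n)\,d\mathfrak m_n(y)=0. \tag{2.8}$$
Each $\mathfrak m_n$ is a polynomial of degree at most two in $\sigma$. Its coefficients are real measures whose total variation grows at most geometrically in $n$. The expression (2.7) commutes with the reflection $v(s)\mapsto v(-s)$. We may therefore take $\mathfrak m_n$ invariant under $y\mapsto-y$, as well as under permutations of the $y_i$.

By (2.5), the symbol $d(\zeta)=\int e^{iy\zeta}d\mathfrak m_1(y)$ of the linear part is
$$d(\zeta)=\sigma^2(C-\cos\zeta)-bT\sigma\frac{\sin\zeta}\zeta-(b-1)T^2\,\frac{1-\cos\zeta}{\zeta^2}. \tag{2.9}$$

## 3 The dispersion curve

We need two properties of $d$ on a compact interval $\mathcal I$ of values of $\sigma$.

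**(H1)** The real zeros $\pm\zeta_1(\sigma),\dots,\pm\zeta_M(\sigma)$ of $d$ are simple, and $|d|$ is bounded away from zero for large $|\zeta|$, uniformly on $\mathcal I$.

**(H2)** The analytic functions $1,\zeta_1,\dots,\zeta_M$ are linearly independent on $\mathcal I$.

Let $\Delta>0$. Put $\lambda=(C+1)\sigma$ and $X=\lambda\zeta$. Since $T^2=(C-1)/(C+1)$, formula (2.9) becomes
$$(C+1)\zeta^2d(\zeta)=\Big(TX\cos\frac\zeta2-b\sin\frac\zeta2\Big)^2+(X^2-\Delta)\sin^2\frac\zeta2. \tag{3.1}$$
So $\zeta>0$ is a root exactly when the point $(X,\ TX\cot\frac\zeta2-b)$ lies on the circle of radius $\sqrt\Delta$. For $0<\phi<\pi$ define $\theta(\phi)\in(0,2\pi)$ by
$$\cot\frac{\theta(\phi)}2=\frac{b+\sqrt\Delta\cos\phi}{T\sqrt\Delta\sin\phi}.$$
The positive roots are then the numbers $\zeta=2\pi n+\theta(\phi)$, where $n\ge0$ and
$$H_\lambda(\phi):=\sqrt\Delta\sin\phi-\lambda\theta(\phi)=2\pi n\lambda. \tag{3.2}$$
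The map $(\zeta,X)\mapsto(X,TX\cot\frac\zeta2)$ is a local diffeomorphism for $X\ne0$. Hence a root is simple exactly when $H_\lambda'(\phi)\ne0$.

We call
$$\Gamma=\Big\{\Big(\theta(\phi),\ \frac{\sqrt\Delta\sin\phi}{C+1}\Big):\ 0<\phi<\pi\Big\}$$
the *dispersion curve*. It consists of the pairs $(\theta,\omega)$ with $\omega>0$ for which $\sin(N\theta-\omega t)$ solves the linearization of (2.2).

**Lemma 3.1.** *Let $b\ne0$ and $\Delta>0$. There are $\sigma_0>0$ and a set $\Sigma$, accumulating only at $0$, such that (H1) holds on every compact interval $\mathcal I\subset(0,\sigma_0)\setminus\Sigma$. As $\sigma\to0$, the points $(\zeta_j\bmod2\pi,\ \sigma\zeta_j)$ become dense in $\Gamma$. If $\ell$ avoids a countable set depending only on $b$, then (H2) also holds on every such interval.*

*Proof.* **The roots.** The function $\theta$ is analytic on the closed interval $[0,\pi]$. For $b\ne1$ this follows from $b\pm\sqrt\Delta\ne0$. For $b=1$ it follows from $\tan(\theta/2)=T\tan(\phi/2)$. So for small $\lambda$ the function $H_\lambda$ has a single critical point, a maximum.

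For each $n\geq0$ the number $\max H_\lambda-2\pi n\lambda$ is strictly decreasing in $\lambda$. It therefore vanishes at most once, at a point with $2\pi n\lambda\le\sqrt\Delta$. Let $\Sigma$ consist of the corresponding values of $\sigma$. Off $\Sigma$ all positive roots are simple. Also $d(0)\ne0$ for small $\sigma>0$, and $d\geq\sigma^2(C-1)/2$ for large $\zeta$. This gives (H1).

On any subinterval of $(0,\pi)$, the values of $H_\lambda$ include a positive multiple of $2\pi\lambda$ once $\lambda$ is small. This gives the density statement.

**Continuation to $\lambda=0$.** Equation (3.2) has a solution to the left of the maximum exactly when $2\pi n+\theta(0)>0$ and $2\pi n\lambda<\max H_\lambda$. Both conditions persist as $\lambda$ decreases. The same holds on the right, with $\theta(\pi)$ in place of $\theta(0)$.

Thus every root continues analytically down to $\lambda=0$, where $\phi$ reaches $0$ or $\pi$. Near $\lambda=0$ it solves
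$$\zeta=\nu+\Theta(\lambda\zeta),\qquad \nu>0. \tag{3.3}$$
Here $\Theta(X)$ is the increment of $\theta$ from the relevant end of $[0,\pi]$, as a function of $X=\sqrt\Delta\sin\phi$. Different roots belonging to the same end have different values of $\nu$.

The two germs $\Theta$ are odd. By the addition formula for the tangent they are
$$\Theta_1(X)=2\arctan\frac{TX}{b+\operatorname{sgn}(b)\sqrt{\Delta-X^2}},\qquad \Theta_2(X)=\Phi(X/S)-\Theta_1(X),$$
$$\Phi(Y)=-2\arctan Y-2\arctan\frac Y{b-1}.$$
The last term of $\Phi$ is omitted when $b=1$.

**Independence.** Write $[\,\cdot\,]_p$ for the $p$-th Taylor coefficient. By Lagrange's inversion formula, the coefficient of $\lambda^p$, $p\ge1$, in the solution of (3.3) is
$$A_p(\nu)=\sum_{k=1}^p\frac{[\Theta^k]_p}{k!}\,\partial_\nu^{k-1}\nu^p .$$
This is an odd polynomial in $\nu$. For odd $q$,
$$A_q=[\Theta]_q\,\nu^q+\cdots,\qquad A_{q+1}=\frac{q+1}2[\Theta^2]_{q+1}\,\nu^q+\cdots,$$
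where the dots have lower degree. Put
$$D_q(\ell)=[\Theta_1]_q[\Theta_2^2]_{q+1}-[\Theta_2]_q[\Theta_1^2]_{q+1},$$
and suppose that $D_q(\ell)\neq0$ for all odd $q$.

If $\sum c_j\zeta_j$ is constant on $\mathcal I$, it is constant down to $\lambda=0$. Compare the coefficients of $\lambda^q$ and $\lambda^{q+1}$. By induction on odd $q$, the sum $\sum c_j\nu_j^q$ vanishes separately over the roots belonging to $\Theta_1$ and over those belonging to $\Theta_2$. In each group the $\nu_j$ are positive and distinct. So all $c_j$ vanish, which is (H2).

The function $D_q$ is analytic on the interval $\{\ell>0:\Delta>0\}$. It remains to show that it is not identically zero. As $\ell\to0$,
$$\frac{\Theta_1}T\to G(X)=\frac{2X}{b+\operatorname{sgn}(b)\sqrt{b^2-X^2}}.$$
The odd Taylor coefficients of $G$ are nonzero multiples of Catalan numbers. Moreover,
$$[\Phi]_q=-\frac2q(-1)^{(q-1)/2}\big(1+(b-1)^{-q}\big),$$
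with the last factor replaced by $1$ if $b=1$. Since $b\ne0$, that factor is nonzero and has the same sign for all odd $q$. All products contributing to $[\Phi^2]_{q+1}$ therefore have the same sign, and $[\Phi^2]_{q+1}\ne0$.

The second term of $D_q$ is $O(T^2S^{-q})$. Hence
$$D_q=TS^{-q-1}\big([G]_q[\Phi^2]_{q+1}+o(1)\big)\ne0$$
for small $\ell$. The zeros of all the $D_q$ form the required countable set. ∎

## 4 A Newton scheme for reversible nonlocal equations

In this section $\mathcal F$ is any map of the form (2.8) with the properties listed there. The letter $C$ denotes constants independent of $\epsilon$ and of the step of the iteration. The roots may be numbered in any order.

**Theorem 4.1.** *Assume (H1) and (H2). Fix $g\le M$ and nonzero real numbers $a_1,\dots,a_g$. For small $\epsilon>0$ there is a set $\Pi\subset\mathcal I$, with $|\mathcal I\setminus\Pi|$ bounded by a positive power of $\epsilon$, such that for each $\sigma\in\Pi$ equation (2.8) has a solution $v(s)=\epsilon K(s\xi)$. Here $K$ is even and real analytic on $\mathbb T^g$, and*
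$$K=\sum_{j\le g}a_j\cos\varphi_j+O(\epsilon^{3/4}),\qquad \xi_j=\zeta_j(\sigma)+O(\epsilon^{3/4}),$$
*uniformly for $|\operatorname{Im}\varphi_j|\le\frac12$. With $\tau$ independent of $\epsilon$,*
$$|k\cdot\xi+2\pi k_0|\ge\epsilon^{1/4}(|k|+|k_0|)^{-\tau},\qquad (k_0,k)\in\mathbb Z^{1+g}\setminus\{0\}. \tag{4.1}$$

We solve simultaneously for $K$ and for $2M$ solutions of the linearized equation. Using such solutions to invert the linearization is a familiar idea in KAM theory (Moser [1967], de la Llave *et al.* [2005]). Lemma 4.2 adapts it to equations with advanced and delayed arguments, without a center manifold. The control of resonances by one parameter follows Pyartli [1969] and Rüssmann [2001].

**Nonresonance.** By (H2) and compactness there are an integer $r\geq 1$ and $c>0$ such that
$$\max_{0\le i<r}|\partial_\sigma^i(k_0+k\cdot\zeta)|\ge2c$$
on $\mathcal I$, for all unit vectors $(k_0,k)\in\mathbb R^{1+M}$. The same bound, with $c$ in place of $2c$, holds for every $\xi:\mathcal I\to\mathbb R^M$ sufficiently $C^r$-close to $\zeta$.

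For such $\xi$, split $\mathcal I$ into a bounded number of intervals, on each of which one of these derivatives has modulus at least $c/2$. Recall that $|f^{(i)}|\ge c/2$ on an interval, with $i\ge1$, implies $|\{|f|<\delta\}|\le C\delta^{1/i}$. It follows that
$$|\{\sigma:|k_0+k\cdot\xi|<\delta\}|\le C\delta^{1/r}.$$
Take $\tau=r(M+2)$ and sum over integer vectors. Outside a set of measure $C\gamma^{1/r}$ we obtain
$$|k\cdot\xi+2\pi k_0|\ge\gamma(|k|+|k_0|)^{-\tau},\qquad (k_0,k)\in\mathbb Z^{1+M}\setminus\{0\}. \tag{4.2}$$

**Function spaces.** For real functions $f=\sum_kf_k(\sigma)e^{ik\cdot\varphi}$ on $\mathbb T^M\times\mathcal I$, and $\frac12\le\rho\le1$, set
$$\|f\|_\rho=\sum_ke^{\rho|k|}\sum_{i=0}^r\frac{(1+|k|)^{r-i}}{i!}\sup_{\mathcal I}|\partial_\sigma^if_k|,\qquad |k|=\sum_j|k_j|.$$
This is a Banach algebra norm, and $\|\partial_{\varphi_j}f\|_{\rho-\delta}\le C\delta^{-1}\|f\|_\rho$. For $\Pi\subset\mathcal I$, let $\|f\|_{\rho,\Pi}$ be the infimum of the norms of functions that agree with $f$ for $\sigma\in\Pi$.

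A Fourier multiplier whose $i$-th $\sigma$-derivative is at most $A(1+|k|)^i$ for $i\le r$ has norm at most $CA$. Thus, for $\xi$ bounded in $C^r$ and $|y|\le1$, the operators
$$\mathsf T_yf(\varphi)=f(\varphi+y\xi),\qquad I_y=\int_0^y\mathsf T_{y'}\,dy',\qquad J_y=\int_0^yI_{y'}\,dy'$$
are uniformly bounded. With $\partial=\xi\cdot\partial_\varphi$ they satisfy
$$\mathsf T_yf=f+I_y\partial f,\qquad I_yf=yf+J_y\partial f. \tag{4.3}$$

Choose a smooth odd function $\psi$ with $\psi(x)=1/x$ for $|x|\ge1$. Let $\partial^{-1}$ be the multiplier $\psi(k\cdot\xi/\gamma_k)/(i\gamma_k)$, where $\gamma_k=\gamma|k|^{-\tau}$, and let it annihilate constants. It reverses parity, and it inverts $\partial$ on functions of mean zero wherever (4.2) holds. Its norm from $\|\cdot\|_\rho$ to $\|\cdot\|_{\rho-\delta}$ is at most
$$\Lambda=C(\gamma\delta)^{-p}$$
for some $p\ge1$. Below, $C$ and $p$ in $\Lambda$ are enlarged finitely many times.

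**The unknowns.** Let $Y_0$ be the space of functions independent of $\varphi_{g+1},\dots,\varphi_M$. For $j>g$ let $Y_j=Y_0\cos\varphi_j+Y_0\sin\varphi_j$, and for $1\le j\le g$ let $Y_j=Y_0$. The unknown is
$$W=(K,V_1,\dots,V_M,\xi,B).$$
Here $K\in Y_0$ and $V_j\in Y_j$ are even in $\varphi$. The vector $\xi\in\mathbb R^M$ and the $g\times g$ matrix $B$ are $C^r$ functions of $\sigma$. We extend $B$ by zeros to an $M\times M$ matrix. Define odd functions
$$P_j=-a_j^{-1}\partial_{\varphi_j}K\quad(j\le g),\qquad P_j=-\partial_{\varphi_j}V_j\quad(j>g).$$
Let $|W|_\rho$ be the sum of the norms of $K$, $V_j$, $P_j$, $\xi$ and $B$. The starting point $W^0$ is
$$K=\sum_{j\le g}a_j\cos\varphi_j,\qquad V_j=\cos\varphi_j,\qquad \xi=\zeta,\qquad B=0,$$
for which $P_j=\sin\varphi_j$.

For a family of functions $H_y$, $|y|\le1$, write
$$\langle H_y\rangle=\sum_{n\ge1}n\epsilon^{n-1}\int H_{y_1}\prod_{i=2}^n\mathsf T_{y_i}K\;d\mathfrak m_n(y).$$
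Factors independent of $y$ can be taken out of this bracket. It differs from $\int H_y\,d\mathfrak m_1$ by at most $C\epsilon\sup_y\|H_y\|_\rho$. It is even in $\varphi$ whenever $H_{-y}(-\varphi)=H_y(\varphi)$.

Put $\mathcal Lh=\langle\mathsf T_yh\rangle$ and $Z_i=\langle y\,\mathsf T_yP_i\rangle$. We shall solve $E(W)=0$, where
$$E_0=\sum_{n\ge1}\epsilon^{n-1}\int\prod_{i=1}^n\mathsf T_{y_i}K\;d\mathfrak m_n,\qquad E_j=\mathcal LV_j+\sum_iB_{ij}Z_i\quad(1\le j\le M). \tag{4.4}$$
The equation $E_0=0$ says that $\epsilon K(s\xi)$ solves (2.8), and $\mathcal L$ is its linearization in $K$. Each $E_j$ is even and lies in $Y_j$, and $Z_i\in Y_i$. Since $d(\zeta_j)=0$, we have $\|E(W^0)\|_1\le C\epsilon$. Differentiating (4.4) in $\varphi_i$ gives
$$\mathcal LP_i=-a_i^{-1}\partial_{\varphi_i}E_0\quad(i\le g),\qquad \mathcal LP_i=-\partial_{\varphi_i}E_i\quad(i>g). \tag{4.5}$$

**Lemma 4.2.** *There is $\eta>0$ with the following property. Let $\epsilon\le\eta$ and $|W-W^0|_\rho\le\eta$, and let (4.2) hold on $\Pi$. For every even $f$ there are an even function $h$ and functions $\beta_1(\sigma),\dots,\beta_M(\sigma)$ such that*
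$$\|h\|_{\rho-\delta}+\|\beta\|_{C^r}\le\Lambda\|f\|_\rho,\qquad
\Big\|\mathcal Lh+\sum_i\beta_iZ_i-f\Big\|_{\rho-\delta,\Pi}\le\Lambda\|E(W)\|_{\rho,\Pi}\|f\|_\rho .$$
*If $f\in Y_0$, one can take $h\in Y_0$ and $\beta_i=0$ for $i>g$. If $f\in Y_j$ with $j>g$, one can take $h\in Y_j$ and $\beta_i=0$ for $i\ne j$.*

*Proof.* For even $h_0$, even $p_j$ and odd $\tilde p_j$, define the even function
$$\mathcal A(h_0,p,\tilde p)=\mathcal Lh_0+\sum_j\big\langle\mathsf T_yP_j\cdot I_yp_j+\mathsf T_yV_j\cdot I_y\tilde p_j\big\rangle+\sum_{i,j}B_{ij}\big\langle\mathsf T_yP_i\cdot J_y\tilde p_j\big\rangle .$$
We first show that $\mathcal A$ has a bounded right inverse. No small divisors enter here.

By (H1), the even function
$$d^\#(\vartheta)=\frac1{d(\vartheta)}-\sum_j\frac1{d'(\zeta_j)}\Big(\frac1{\vartheta-\zeta_j}-\frac1{\vartheta+\zeta_j}\Big)$$
is smooth on $\mathbb R\times\mathcal I$, and it is bounded together with all its derivatives. Define a bounded operator $\mathcal R:f\mapsto(h_0,p,\tilde p)$ by
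$$(h_0)_k=d^\#(k\cdot\xi)f_k,\qquad p_j=-\frac{2f\cos\varphi_j}{d'(\zeta_j)},\qquad \tilde p_j=\frac{2f\sin\varphi_j}{d'(\zeta_j)}.$$

In $\mathcal A\mathcal Rf$, replace the bracket by $\int\cdot\,d\mathfrak m_1$, replace $(P_j,V_j)$ by $(\sin\varphi_j,\cos\varphi_j)$, and replace $B$ by $0$. The total error is at most $C\eta\|f\|_\rho$. What remains is
$$\int\mathsf T_yh_0\,d\mathfrak m_1-\sum_j\frac2{d'(\zeta_j)}\int\!\!\int_0^y\sin\big((y-y')\xi_j\big)\,\mathsf T_{y'}f\;dy'\,d\mathfrak m_1(y).$$
Replacing $\xi_j$ by $\zeta_j$ inside the sine costs another $C\eta\|f\|_\rho$. Now
$$-2\int_0^y\sin\big((y-y')\zeta_j\big)e^{iy'\vartheta}dy'=\frac{e^{iy\vartheta}-e^{iy\zeta_j}}{\vartheta-\zeta_j}-\frac{e^{iy\vartheta}-e^{-iy\zeta_j}}{\vartheta+\zeta_j}.$$
Since $d(\pm\zeta_j)=0$, the resulting operator is the multiplier
$$d(\vartheta)\Big[d^\#(\vartheta)+\sum_j\frac1{d'(\zeta_j)}\Big(\frac1{\vartheta-\zeta_j}-\frac1{\vartheta+\zeta_j}\Big)\Big]=1,\qquad\vartheta=k\cdot\xi .$$
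So $\|\mathcal A\mathcal R-1\|\le C\eta$ on even functions. For small $\eta$, the operator $\mathcal R(\mathcal A\mathcal R)^{-1}$ is a bounded right inverse of $\mathcal A$.

Apply it to $f$ to obtain $(h_0,p,\tilde p)$. Let $\beta_i$ be the mean of $p_i$ over $\mathbb T^M$, and put
$$\tilde\chi_j=\partial^{-1}\tilde p_j,\qquad \chi_i=\partial^{-1}\Big(p_i-\beta_i+\sum_jB_{ij}\tilde\chi_j\Big),\qquad h=h_0+\sum_j(P_j\chi_j+V_j\tilde\chi_j).$$
The functions $\tilde p_j$ have mean zero because they are odd, so both arguments of $\partial^{-1}$ have mean zero. The function $h$ is even. On $\Pi$, the identities (4.3) give
$$\mathcal L(V_j\tilde\chi_j)=\tilde\chi_j\mathcal LV_j+\langle\mathsf T_yV_j\cdot I_y\tilde p_j\rangle,$$
$$\mathcal L(P_i\chi_i)=\chi_i\mathcal LP_i+\langle\mathsf T_yP_i\cdot I_yp_i\rangle-\beta_iZ_i+\sum_jB_{ij}\big(\tilde\chi_jZ_i+\langle\mathsf T_yP_i\cdot J_y\tilde p_j\rangle\big).$$
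Summing, we find
$$\mathcal Lh+\sum_i\beta_iZ_i=f+\sum_j\big(\chi_j\mathcal LP_j+\tilde\chi_jE_j\big)\qquad\text{on }\Pi .$$
Together with (4.5), this proves both estimates.

The Fourier projections onto $Y_0$ and onto $Y_j$, $j>g$, have norm one, preserve parity and commute with $\mathcal L$. Applying them gives the last two assertions. ∎

*Proof of Theorem 4.1.* **One step.** We have $\partial_{\xi_i}\mathsf T_y=y\,\mathsf T_y\partial_{\varphi_i}$. Hence the differential of $E$ in a direction $W'=(K',V',\xi',B')$ is
$$\begin{aligned}
dE_0&=\mathcal LK'-\sum_{i\le g}a_i\xi_i'Z_i,\\
dE_j&=\mathcal LV_j'+\sum_{i\le g}B'_{ij}Z_i+G_j&&(j\le g),\\
dE_j&=\mathcal LV_j'-\xi_j'Z_j+G_j&&(j>g).
\end{aligned}\tag{4.6}$$
The even functions $G_j\in Y_j$ depend only on $(K',\xi_1',\dots,\xi_g')$.

Each differentiation of $E$ costs at most one derivative in $\varphi$. So, within the ball $|W-W^0|_\rho\le\eta$,
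$$\|G_j\|_{\rho-\delta}\le C\delta^{-1}|W'|_\rho,\qquad \|E(W+W')-E(W)-dE\|_{\rho-\delta}\le C\delta^{-2}|W'|_\rho^2 ,$$
where the first bound involves only the components of $W'$ on which $G_j$ depends.

Suppose that $\|E(W)\|_{\rho,\Pi}\le e$ with $e>0$, and that (4.2) holds on $\Pi$. Extend $E(W)$ from $\Pi$ to a function $\tilde E$ of norm at most $2e$, keeping its parity and the spaces $Y_j$. Lemma 4.2 with $f=-\tilde E_0$ determines $K'$ and $\xi'_1,\dots,\xi'_g$ through the first line of (4.6). The same lemma with $f=-\tilde E_j-G_j$ then determines the remaining components. Dividing the loss $\delta$ among these operations, we get
$$|W'|_{\rho-\delta}\le\Lambda e,\qquad \|E(W+W')\|_{\rho-\delta,\Pi}\le\Lambda e^2, \tag{4.7}$$
provided $W+W'$ stays in the ball. Note that $W'$ is defined on all of $\mathcal I$.

**Convergence.** Set
$$\gamma=\epsilon^{1/(4p)},\qquad \gamma^{(\nu)}=2^{-\nu}\gamma,\qquad \rho_\nu=\tfrac12+2^{-\nu-1},\qquad \delta_\nu=2^{-\nu-2}.$$
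Let $\Pi_{-1}=\mathcal I$. Let $\Pi_\nu\subset\Pi_{\nu-1}$ be the set on which the vector $\xi$ of $W^\nu$ satisfies (4.2) with constant $\gamma^{(\nu)}$. Define $W^{\nu+1}=W^\nu+W'$ by the step above.

The constants in (4.7) are $\Lambda_\nu=4^{p\nu}\Lambda_0$, with $\Lambda_0\le C\epsilon^{-1/4}$. The errors are bounded by $e_0=C\epsilon$ and $e_{\nu+1}=\Lambda_\nu e_\nu^2$. The numbers $x_\nu=4^p\Lambda_\nu e_\nu$ satisfy
$$x_{\nu+1}=x_\nu^2,\qquad x_0\le C\epsilon^{3/4}.$$
For small $\epsilon$ the corrections therefore sum to $O(\epsilon^{3/4})$, and all iterates stay in the ball. They converge in $|\cdot|_{1/2}$ to a limit for which $E=0$ on $\bigcap\Pi_\nu$.

The complement of this set has measure at most $C\sum_\nu(2^{-\nu}\gamma)^{1/r}\le C\gamma^{1/r}$. Finally remove the set on which the limiting $\xi$ violates (4.2). Since $\gamma\ge\epsilon^{1/4}$, this gives (4.1). ∎

## 5 Quasi-periodic peaked solutions

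We now return to (SW$_b$), with $C=\cosh\ell$.

**Theorem 5.1.** *Let $b\ne0$ and $\Delta>0$, and let $\ell$ lie outside the countable set of Lemma 3.1. Fix $g\ge1$ and nonzero real numbers $A_1,\dots,A_g$. Let $\mathcal I\subset(0,\sigma_0)\setminus\Sigma$ be a compact interval on which (2.9) has at least $g$ positive roots, as happens whenever $\mathcal I$ is close enough to $0$. Choose any $g$ of them, $\zeta_1,\dots,\zeta_g$.*

*For small $\epsilon>0$, and for all $\sigma\in\mathcal I$ outside a set whose measure tends to zero with $\epsilon$, equation (SW$_b$) has a global bounded weak solution made of the pieces (2.3), with peaks at*
$$q_N(t)=N\ell'+c't+Q\big((N-\sigma t)\xi\big),\qquad N\in\mathbb Z. \tag{5.1}$$
*The function $Q$ is real analytic on $\mathbb T^g$, and*
$$Q(\varphi)=\epsilon\sum_{j=1}^gA_j\sin\varphi_j+O(\epsilon^{3/2})$$
*when the $A_j$ are normalized at a given $\sigma_*\in\mathcal I$, that is, with $A_j$ read as $A_j\zeta_j(\sigma_*)/\zeta_j(\sigma)$. Moreover $\ell'=\ell+O(\epsilon^{7/4})$, $c'=1+O(\epsilon^{7/4})$ and $\xi_j=\zeta_j+O(\epsilon^{3/4})$, and the numbers $2\pi,\xi_1,\dots,\xi_g$ are rationally independent.*

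*By the choice of $\mathcal I$, the roots and $\epsilon$, the pairs $(\xi_j\bmod2\pi,\ \sigma\xi_j)$ can be placed arbitrarily close to any $g$ given points of $\Gamma$.*

*Proof.* Lemma 3.1 allows us to apply Theorem 4.1 with $a_j=A_j\zeta_j(\sigma_*)$. Let $\bar K=O(\epsilon^{3/4})$ be the mean of $K$. By (4.1), the equation $\xi\cdot\partial_\varphi Q=\epsilon(K-\bar K)$ has an analytic solution
$$Q=\epsilon\sum_j\frac{a_j}{\zeta_j(\sigma)}\sin\varphi_j+O(\epsilon^{3/2}).$$
Then (2.6) takes the form (5.1), with $\ell'=\ell+\epsilon\bar K$ and $c'=1-\sigma\epsilon\bar K$.

The spacings $r_N$ are close to $\ell$ and the jumps $m_N$ are close to $2T>0$. So (2.3) defines a peak train. It satisfies (2.2) and is therefore a weak solution. Rational independence follows from (4.1), and the last assertion from Lemma 3.1. ∎

**Remark.** Each peak oscillates with the $g$ rationally independent frequencies $\sigma\xi_j$. The sequence $r_N$ is not periodic, so $U$ has no spatial period. The ansatz (2.6) does impose the symmetry $U(x+\ell+\sigma^{-1},t+\sigma^{-1})=U(x,t)$. The exceptional values of $\ell$ are limits of admissible ones, so every uniform train with $\Delta>0$ is a limit of $g$-phase trains.

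**Sharpness.** The next result allows arbitrary wave numbers and frequencies, not only those of the form (2.6).

**Theorem 5.2.** *Let $\Delta<0$. There is $\eta>0$ with the following property. Suppose that a peak train solves (SW$_b$) and that*
$$q_N(t)=N\ell'+c't+Q(N\theta-t\omega)$$
*for some $g$, some $\theta,\omega\in\mathbb R^g$ and some $Q\in C^2(\mathbb T^g)$. If $|r_N-\ell|+|u_N-1|<\eta$ for all $N$ and $t$, then the train is uniform.*

*Proof.* Let $\mathbb E$ denote the mean of a quasi-periodic function of $(N,t)$, and let $\|f\|^2=\mathbb Ef^2$. The functions $\hat u_N=u_N-c'$ and $\hat r_N=r_N-\ell'$ have mean zero.

Multiply the second equation of (2.2) by $Q(N\theta-t\omega)$ and take the mean. Integration by parts in $t$ and summation by parts in $N$ give
$$\mathbb E\Big[\hat u_Nm_N+\frac{b-1}2\,\hat r_Nw_N\Big]=0 .$$
By the mean value theorem, $m_N$ and $w_N$ differ from constants plus the linear forms (2.5) by $O(\eta)$ times the neighboring values of $|\hat u|+|\hat r|$. Therefore
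$$\mathcal Q:=\mathbb E\Big[\hat u_N\hat m_N+\frac{b-1}2\,\hat r_N\hat w_N\Big]=O(\eta)\big(\|\hat u\|^2+\|\hat r\|^2\big).$$

On the other hand, (2.5) gives
$$\begin{aligned}(C+1)\mathcal Q&=2S\|\hat u\|^2+T^{-1}\|\hat u_{N+1}-\hat u_N\|^2+b\,\mathbb E[\hat r_N(\hat u_N+\hat u_{N+1})]+(1-b)T\|\hat r\|^2\\
&\ge2S\|\hat u\|^2-2|b|\,\|\hat u\|\,\|\hat r\|+(1-b)T\|\hat r\|^2 .\end{aligned}$$
The last form is positive definite exactly when $b^2<2(1-b)ST$. Since $ST=C-1$, this is the condition $\Delta<0$. For small $\eta$ we conclude that $\hat u=\hat r=0$. ∎

## 6 Persistence of finite-gap peaked solutions

In this section (1.1) is either (SW$_b$) or (HD$_b$). Fix $n\ge2$, a period $L>0$ and a total momentum $P>0$, with $P=\kappa L$ in the Dym case. Trains with $n$ peaks per period, taken up to translation, form the set
$$\mathcal P=\Big\{(r,m)\in(0,\infty)^{2n}:\ \sum r_N=L,\ \sum m_N=P\Big\},$$
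with indices modulo $n$. A point of $\mathcal P$ determines the $L$-periodic profile $U$. In the Dym case we fix the free additive constant by giving $U$ mean zero.

Equations (2.2) define an analytic vector field on $\mathcal P$ that depends affinely on $b$. It is reversed by the reflection $\mathcal G:(r_N,m_N)\mapsto(r_{-N-1},m_{-N})$.

**Theorem 6.1.** *As $b\to2$, the Lebesgue measure of the set of points of $\mathcal P$ that do not lie on an analytic invariant $(n-1)$-torus with Diophantine linear flow tends to zero. The tori are small deformations of the finite-gap tori of genus $n-1$ at $b=2$. Each carries global weak solutions of (1.1) with*
$$q_N(t)=ct+Q_N(\omega t),\qquad Q_{N+n}=Q_N+L,$$
*where the functions $Q_N$ are real analytic on $\mathbb T^{n-1}$.*

We use the following reversible KAM theorem (Sevryuk [1995]; Broer, Huitema and Sevryuk [1996]). Let
$$\dot\varphi=\omega(y)+\epsilon f(\varphi,y),\qquad\dot y=\epsilon h(\varphi,y)\tag{6.1}$$
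be real analytic near the product of a torus and a closed ball, with $f$ even and $h$ odd in $\varphi$. Suppose that the image of $\omega$ lies in no affine hyperplane. Then analytic invariant tori close to the tori $y=\mathrm{const}$, with Diophantine linear flow, fill this product up to a set whose measure tends to zero with $\epsilon$.

We first put the case $b=2$ into the form (6.1), using known spectral theory. The new point is the nondegeneracy of $\omega$.

**Spectral coordinates.** Consider $f''=(\frac\alpha4-zm)f$. Let $\mathcal M(z)$ be its transfer matrix for $(f,f')$ from $q_0+$ to $q_n+$, and let $\mathcal D=\operatorname{tr}\mathcal M$. Put $s(r)=2\sinh(r/2)$ if $\alpha=1$, and $s(r)=r$ if $\alpha=0$. The polynomial $\mathcal D$ has degree $n$, and
$$\mathcal D(0)=2s'(L),\qquad\mathcal D'(0)=-s(L)P. \tag{6.2}$$

In the variables $\sqrt{m_N}f(q_N)$, this is the eigenvalue problem for a nonnegative periodic Jacobi matrix with discriminant $\mathcal D$. Its off-diagonal entries are $-1/\big(s(r_N)\sqrt{m_Nm_{N+1}}\big)$. (The link between peakons and Jacobi matrices goes back to Ragnisco and Bruschi [1996].)

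Conversely, a nonnegative periodic Jacobi matrix with negative off-diagonal entries and discriminant satisfying (6.2) determines a point of $\mathcal P$, analytically. For $\alpha=1$, its two positive Floquet solutions at $z=0$, normalized to have Wronskian one, are $\sqrt{m_N}e^{\pm q_N/2}$. For $\alpha=0$, its positive periodic solution at $z=0$, normalized by $\sum m_N=P$, is $\sqrt{m_N}$. The off-diagonal entries then give $r_N$.

Let $\mathcal Y_n\subset\mathbb R^{n-1}$ be the open set of real polynomials of degree $n$ that satisfy (6.2) and have $n-1$ positive critical points, with critical values alternately below $-2$ and above $2$. Every such sequence of critical values is taken by a real polynomial, unique up to an increasing affine change of variable (Davis [1957]). Conditions (6.2) fix that change. By invariance of domain, $\mathcal Y_n$ is homeomorphic to a product of half-lines, and so is connected.

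Put $\mu=1/z$ and
$$R(\mu)=\mu^{2n}\big(\mathcal D(1/\mu)^2-4\big),\qquad \mu^{n-1}\mathcal M_{12}=s(L)\prod_{j=1}^{n-1}(\mu-\mu_j).$$
For $\mathcal D\in\mathcal Y_n$ there are $n-1$ open spectral gaps, which we number by increasing $z$. The closure of the $j$-th gap contains $\mu_j$. A square root of $R(\mu_j)$ is singled out by
$$\sqrt{R(\mu_j)}=\mu_j^n(\mathcal M_{22}-\mathcal M_{11})\big|_{z=1/\mu_j}.$$

By van Moerbeke [1976], the points $(\mu_j,\sqrt{R(\mu_j)})$ identify the Jacobi matrices with discriminant $\mathcal D$ with the product of the $n-1$ ovals over the gaps. This identification is analytic in both directions and in $\mathcal D$. The points of $\mathcal P$ with a closed gap form a proper analytic subset, which has measure zero. The reflection $\mathcal G$ preserves $\mathcal D$ and the $\mu_j$. It inverts the Floquet multipliers of the Dirichlet solutions, and so changes the sign of each $\sqrt{R(\mu_j)}$.

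**The flow for $b=2$.** Let
$$\mathsf L=\begin{pmatrix}0&1\\ \alpha/4&0\end{pmatrix},\qquad
\mathsf J_N=\begin{pmatrix}1&0\\-zm_N&1\end{pmatrix},\qquad
\mathsf A=\begin{pmatrix}\frac12U_x&-\frac1{2z}\\[2pt] \frac{\alpha U+\kappa}2-\frac\alpha{8z}&-\frac12U_x\end{pmatrix}.$$
Between peaks, $\mathsf A_x=U_x\mathsf L+[\mathsf L,\mathsf A]$. Equations (2.2) with $b=2$ then give
$$\frac d{dt}e^{r_N\mathsf L}=\mathsf A(q_{N+1}-)\,e^{r_N\mathsf L}-e^{r_N\mathsf L}\mathsf A(q_N+),\qquad
\dot{\mathsf J}_N=\mathsf A(q_N+)\mathsf J_N-\mathsf J_N\mathsf A(q_N-).$$
Hence $\dot{\mathcal M}=[\mathsf A(q_0+),\mathcal M]$, and $\mathcal D$ is conserved. The $(1,2)$ entry at $z=1/\mu_j$ reads
$$\dot\mu_j=\frac{\sqrt{R(\mu_j)}}{2s(L)\prod_{i\ne j}(\mu_j-\mu_i)}.$$
By Lagrange interpolation,
$$\sum_j\frac{\mu_j^k\,\dot\mu_j}{\sqrt{R(\mu_j)}}=\frac{\delta_{k,n-2}}{2s(L)},\qquad 0\le k\le n-2.$$
These are the Abel–Jacobi equations of Alber *et al.* [2001], restricted to a peak.

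Define the period matrix and the angles by
$$\Omega_{kj}=2\int_{\text{gap }j}\frac{\mu^k\,d\mu}{\sqrt{R(\mu)}},\qquad
(\Omega\varphi)_k=2\pi\sum_j\int^{\mu_j}\frac{\mu^k\,d\mu}{\sqrt{R(\mu)}}.$$
The positive root is used in $\Omega$, and the second integrals run along the ovals from an end of each gap. The determinant of $\Omega$ is an integral of a Vandermonde determinant over disjoint intervals, so it is nonzero.

For the same reason, the map from the product of ovals to $\varphi\in\mathbb T^{n-1}$ is a local diffeomorphism. It induces the identity on first homology, so it is a diffeomorphism. In the coordinates $(\varphi,\mathcal D)$, the reflection $\mathcal G$ is $\varphi\mapsto-\varphi$, and the flow is $\dot\varphi=\omega(\mathcal D)$, where
$$\sum_j\Omega_{kj}\omega_j=\frac\pi{s(L)}\,\delta_{k,n-2}. \tag{6.3}$$

**Lemma 6.2.** *The functions $1,\omega_1,\dots,\omega_{n-1}$ are linearly independent on every open subset of $\mathcal Y_n$.*

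*Proof.* We use induction on $n$, the case $n=1$ being trivial. By analyticity and connectedness, a relation $\sum c_j\omega_j=c_0$ on an open subset holds on all of $\mathcal Y_n$.

Take $\tilde{\mathcal D}\in\mathcal Y_{n-1}$, and mark the objects attached to it by a tilde. Consider
$$\mathcal D_\delta(z)=(1-\delta z)\,\tilde{\mathcal D}(t_\delta z),$$
where $t_\delta\to1$ is chosen to preserve (6.2). For small $\delta>0$ this polynomial lies in $\mathcal Y_n$. Its first $n-2$ gaps tend to those of $\tilde{\mathcal D}$. Moreover $R_\delta\to\mu^2\tilde R$ with $\tilde R(0)>0$. In the variable $\mu$, one end of the last gap tends to $0$, and the other tends to the smallest root of $\tilde R$.

Thus $\Omega_{0,n-1}\to\infty$, and the divergence comes only from a neighborhood of $\mu=0$. It follows that $\Omega_{k,n-1}/\Omega_{0,n-1}\to0$ for $k\ge1$. For $j\le n-2$ the entries $\Omega_{0j}$ converge, and $\Omega_{kj}\to\tilde\Omega_{k-1,j}$ for $k\ge1$.

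After its last column is divided by $\Omega_{0,n-1}$, the matrix $\Omega$ therefore converges to an invertible block triangular matrix. By (6.3),
$$\omega_j\to\tilde\omega_j\quad(j\le n-2),\qquad\omega_{n-1}\to0 .$$
So $\sum_{j\le n-2}c_j\tilde\omega_j=c_0$ on $\mathcal Y_{n-1}$. The induction hypothesis gives $c_0=c_1=\dots=c_{n-2}=0$. By Cramer's rule, $\omega_{n-1}$ is a nonzero multiple of another Vandermonde integral, so it never vanishes. Hence $c_{n-1}=0$ too. ∎

*Proof of Theorem 6.1.* Choose finitely many disjoint closed balls in $\mathcal Y_n$ whose preimages cover $\mathcal P$ up to a set of arbitrarily small measure. Over each ball, (2.2) has the form (6.1) with $y=\mathcal D$ and $\epsilon=b-2$. The parity conditions hold because $\mathcal G$ reverses the flow for every $b$. Lemma 6.2 supplies the nondegeneracy, and the KAM theorem gives the tori and the measure statement.

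On each torus $u_0$ is an analytic function of $\omega t$, with $\omega$ Diophantine. Integrating $\dot q_0=u_0$ gives $q_0=ct+Q_0(\omega t)$ with $Q_0$ analytic. The other positions are obtained by adding spacings. The resulting train satisfies (2.2) for all $t$, so it is a global weak solution. ∎

**Conclusions.** Multiphase peaked waves, first found through hyperelliptic curves and billiards, do not depend on integrability. In the shallow water family they occur with any number of phases for every $b\neq0$, and the sign of $\Delta$ decides whether a given uniform train is a limit of them. Near $b=2$, most of the spatially periodic theta-functional solutions with positive momentum persist, for both families.

Three questions remain open. One is the borderline case $\Delta=0$. Another is the construction of spatially quasi-periodic trains for (HD$_b$), where the symbol fails the lower bound in (H1). The third is the existence of nonintegrable trains with neither a spatial period nor the symmetry imposed by (2.6).
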